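\documentclass[twocolumn,aps,prx,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\begin{document}

\title{Optimal dynamical preparation of Chern insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern insulators can be engineered by driving ordinary insulators, but a local drive cannot complete the conversion in a finite time. Here we determine how close it can get. We consider arbitrary local unitary evolution for a time $t$, allowing interactions, disorder and violation of particle-number conservation. We prove that, on every square whose side exceeds a fixed multiple of $t$, the state is almost perfectly distinguishable from any band insulator with a different Chern number. The density of excitations is at least of order $t^{-2}$. We also show that a noninteracting pulse sequence attains this order for any two translationally invariant insulators with equal filling. Hence interactions cannot improve the scaling, and reaching any fixed fidelity on an $L\times L$ torus takes a time of order $L$. The proof uses a function of the reduced density matrix that detects the Chern number and is continuous uniformly in the size of the region.
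\end{abstract}
\maketitle

\section*{Introduction}

Chern insulators are gapped phases of two-dimensional fermions with a quantized Hall response and chiral edge modes~\cite{HK}. Periodic driving can give a trivial material a topological Floquet Hamiltonian~\cite{Floquet}, as has been done with cold atoms~\cite{Jotzu}. Loading the particles into the ground state of that Hamiltonian is a separate problem. D'Alessio and Rigol proved that the Chern number of a noninteracting, translationally invariant two-band state cannot change under unitary evolution~\cite{DR}. They found numerically that the Bott index of a finite sample can change, and they asked what interactions would do and which loading protocols are best.

For free fermions, the conservation law and its finite-size limitations have since been studied extensively~\cite{Caio,GeRigol,Toniolo,MC}. With interactions, the strongest results we know of concern exact preparation. Yu and Gao proved that local circuits need a depth of order $L$ to prepare a Chern insulator exactly on an $L\times L$ torus, and they attained this depth for representative states by quantum signal processing~\cite{YuGao}. Sopenko proved that a Chern insulator is a nontrivial interacting phase, with no symmetry imposed, if its Chern number is not a multiple of 24~\cite{Sop1}. He later refined his index~\cite{Sop2}, and he used modular flow to define a real-valued invariant of bosonic invertible phases~\cite{Sop3}. These statements do not fix the error that must remain after a given time. A power-law bound on that error is known for the toric code, which has anyons~\cite{TK}.

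Here we obtain the optimal scaling of the error for Chern insulators. We prove a no-go theorem for \emph{approximate} preparation. It holds for every nonzero change of the Chern number and assumes no symmetry of the drive. Since it applies to each large region separately, it also covers the bulk of samples with boundaries. We then give a protocol that matches the bound up to a constant factor.

\section*{Results}

\subsection*{Model}

We consider fermions on $\mathbb Z^2$ with $N$ orbitals per cell ($N=2$ for the honeycomb lattice). Distances are measured in the maximum norm, $\hbar=1$, and $\chi_Z$ is the single-particle projector onto a region $Z$. By a \emph{band insulator} we mean a Slater determinant whose projector $P$ onto the occupied states obeys
\be
\|P_{xy}\|\le a\,e^{-|x-y|/\xi}.\label{eq:decay}
\ee
This includes ground states of gapped short-range quadratic Hamiltonians, static or Floquet, with or without disorder. The Chern number is
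\be
\Ch(P)=2\pi i\Tr[P\chi_{x_1>0}P,\;P\chi_{x_2>0}P].\label{eq:chern}
\ee
It is an integer that does not depend on the origin, and $\Ch(1-P)=-\Ch(P)$. Up to a sign convention, it reduces to the usual Brillouin-zone integral~\cite{Kitaev}.

The initial state and the target are band insulators with projectors $P_0$ and $P$, and
\be
\nu=\Ch(P)-\Ch(P_0)\neq0 .
\ee
The drive is any piecewise continuous Hamiltonian $H(t)=\sum_Zh_Z(t)$ in which $h_Z$ acts on the finite set $Z$, is even in the fermion operators, and satisfies
\be
\sup_{t,x}\sum_{Z\ni x}|Z|\,e^{\mu\diam Z}\,\|h_Z(t)\|\le J.\label{eq:drive}
\ee
We call such drives \emph{admissible}. We fix $0<\mu<1/\xi$, since lowering $\mu$ only enlarges the class. The ramps of Ref.~\cite{DR} are admissible in the vector-potential gauge. So are circuits of local gates, with $Jt$ proportional to the depth.

We use two measures of error. The first is the trace distance $\|\rho_Q(t)-\sigma_Q\|_1\in[0,2]$ between the reduced density matrices of the evolved state and of the target on a square $Q$. The second is the mean number of particles and holes in cell $x$,
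\be
n_x=\Tr\chi_x\big[(1-P)G(1-P)+P(1-G)P\big]\ge0,
\ee
where $G_{xy}=\langle c_y^\dagger c_x\rangle$ at time $t$. The excitation density $n(t)$ is the lower limit of the average of $n_x$ over large squares.

Below, $\lesssim$ hides constants that depend on $N,a,\xi,\mu$ but not on the drive, the time or the regions.

\subsection*{Interacting System}

With interactions, $G$ is not a projector, and the argument of Ref.~\cite{DR} does not apply. The finite range of $G$ is not enough either, because truncating $P$ at a distance of order $Jt$ changes it by an exponentially small amount. We therefore use the full reduced density matrix.

Take a square $[-\ell,\ell]^2$, with $\ell$ an integer and the origin at the center of a plaquette. Call its upper half $A$, its lower left quarter $B$, its lower right quarter $C$, and its exterior $D$. These four \emph{parties} are separated by six \emph{borders}, which meet at four \emph{junctions}: $(0,0)$, $(\pm\ell,0)$ and $(0,-\ell)$.

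The instantaneous modular flow of Li, Lin, McGreevy and Shi~\cite{IMF} is the nonlinear map
\be
I_X\psi=\rho_X^{\,is}\,\psi .
\ee
Here $\rho_X$ is the reduced density matrix of the vector on which $I_X$ acts, and $0^{is}=1$. We compare the two orders of two such flows:
\be
\Omega(\psi)=\langle I_{AB}I_{BC}\psi\,|\,I_{BC}I_{AB}\psi\rangle,\qquad s^2\le3 .\label{eq:Omega}
\ee
The term of order $s^2$ in its phase is given by the modular commutator~\cite{KSKA}. The latter can be nonzero in trivial states~\cite{GL}, and its known stability estimates involve the Hilbert-space dimension and an approximate Markov condition~\cite{Yang}. A phase quadratic in the modular time also underlies the infinite-volume index of Ref.~\cite{Sop3}. The advantage of $\Omega$ is that it lives on a finite region and tolerates an error that does not shrink as the region grows.

Three properties, proved in Methods, make this precise. Physical pure states have definite fermion parity. We write $o(1)$ for a quantity that vanishes as $\ell/(1+Jt)\to\infty$, uniformly in the drive and in the position of the square.

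\emph{Lemma 1.} $\Omega$ depends only on $\rho_{ABC}$. It is multiplicative under tensor products and invariant under even unitaries on any one party. It equals one for pure states supported on at most three parties. Moreover,
\begin{align}
|\Omega(\psi)-\Omega(\psi')|&\le52\,\|\psi-\psi'\|,\label{eq:lip1}\\
|\Omega(\psi)-\Omega(\psi')|&\le52\,\|\rho_{ABC}-\rho'_{ABC}\|_1^{1/2}.\label{eq:lip2}
\end{align}

\emph{Lemma 2.} For a band insulator with projector $P$, uniformly in the position of the square,
\be
\lim_{\ell\to\infty}\Omega=\exp\!\big[-i\pi s^2\Ch(P)/3\big].\label{eq:value}
\ee

\emph{Lemma 3.} Let an admissible drive act for a time $t$ on a product of filled and empty orbitals. Suppose that on $Q=[-2\ell,2\ell]^2$ the result lies at trace distance $\varepsilon$ from a band insulator. Then the evolved state satisfies
\be
|\Omega-1|\le104\sqrt\varepsilon+o(1).\label{eq:trivial}
\ee

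For a product initial state, choose $s^2=3/|\nu|$, so that the target has $\Omega\to-1$. The lemmas give $2\le156\sqrt\varepsilon+o(1)$, and therefore
\be
\|\rho_Q(t)-\sigma_Q\|_1\ge10^{-4}\label{eq:weak}
\ee
once $\ell/(1+Jt)$ is large enough. An auxiliary layer extends this to general $P_0$, and combining many squares raises the constant (see Methods). We arrive at the following no-go theorem:

\begin{quote}
\textbf{Theorem 1.} Let $\nu\ne0$ and $\delta>0$. There is a constant $K=K(\delta,N,a,\xi,\mu)$ such that, for every admissible drive, every $t\ge0$, and every square $Q$ of side at least $K(1+Jt)$,
\[
\|\rho_Q(t)-\sigma_Q\|_1\ge2-\delta,\qquad\sum_{x\in Q}n_x\ge1 .
\]
In particular, $n(t)\ge c_1(1+Jt)^{-2}$, with $c_1>0$ independent of the drive.
\end{quote}

Three remarks are in order. i) Pairing terms are allowed, so the obstruction does not rely on charge conservation or on the Hall conductance. ii) If the evolved state is itself a band insulator, it can serve as the target, which forces $\nu=0$. For exponentially decaying hoppings, this recovers the theorem of Ref.~\cite{DR}. iii) The bound holds in every square, so an inhomogeneous drive cannot clean a large region by pushing its excitations elsewhere.

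\subsection*{Translationally Invariant System}

We next show that the exponent in Theorem 1 is optimal. A linear ramp through a Dirac point leaves $n\propto t^{-1}$~\cite{KZ}. Power-law ramps do better, but for any fixed power they decay more slowly than $t^{-2}$~\cite{ramps}.

We use pulses instead. After one on-site rotation $w\in U(N)$, we alternate the flat-band Hamiltonians $P$ and $wP_0w^\dagger$. At each momentum, this is fixed-point amplitude amplification~\cite{YLC,GSLW} from the initial Bloch states to the target ones. It fails near the momenta where their overlap vanishes, and such momenta must exist~\cite{DR}. Suitable pulse durations make the total weight of the failures of order $t^{-2}$ (see Methods):

\begin{quote}
\textbf{Theorem 2.} Let $P_0$ and $P$ be translationally invariant, each with $b$ filled bands. For every integer $m\ge0$, one on-site rotation followed by $2m+1$ such pulses achieves
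\[
n\le\frac{4b^3(N-b)}{(m+1)^2},
\]
on the plane or on any torus. The drive is admissible and takes a time $Jt\lesssim m+1$.
\end{quote}

For the two-band model of Ref.~\cite{DR}, the bound is $4/(m+1)^2$. For the states of Theorem 2 with $\nu\neq0$, the two theorems give, on the plane,
\be
\frac{c_1}{(1+Jt)^2}\le\inf_{H}\,n(t)\le\frac{c_2}{(1+Jt)^2}.\label{eq:main}
\ee
The infimum runs over all admissible drives, and neither side has a logarithmic correction.

\subsection*{Finite Systems and Boundaries}

Consider a finite sample with any boundary conditions. Suppose that it contains a square $Q'$ of side $2R$ on which its initial and target states are each within trace distance $\varepsilon'$ of their infinite-plane counterparts. Theorem 1 then implies, after enlarging $K$, that
\be
|\langle\psi_{\rm target}|\psi(t)\rangle|^2\le\delta+2\varepsilon'
\quad\text{if}\quad K(1+Jt)\le R\label{eq:finite}
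\ee
(see Methods). Nothing is assumed about the states near the edge.

For the states of Theorem 2 on an $L\times L$ torus, one can take $R=\lfloor L/4\rfloor$ with $\varepsilon'$ exponentially small. Conversely, the infidelity is at most the mean number of excitations, which Theorem 2 bounds by $c_2L^2/(1+Jt)^2$. For $\nu\ne0$, \emph{the time needed to reach any fixed fidelity strictly between zero and one is therefore of order $L/J$}. For Chern insulators, this extends the lower bound of Ref.~\cite{YuGao} from fidelity one to arbitrarily small fixed fidelity.

\section*{Discussion}

Equation~\eqref{eq:main} answers two questions of Ref.~\cite{DR} at the level of scaling. Interactions do not remove the obstruction, and the best loading protocol leaves of order one excitation per causally connected area. The jump of the Bott index reported there does not conflict with our results. However, at a fixed ramp time, the bulk of a growing sample cannot approach the Floquet ground state, whatever the value of that index.

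There are three limitations. First, our $K$ is very large, so Eq.~\eqref{eq:main} fixes the exponent but not a useful prefactor. Second, the optimal pulses have exponentially decaying hoppings, not strictly finite-range ones. Third, isolation is essential. Auxiliary orbitals that must return to a product state simply count as extra bands, but an auxiliary layer that may be left with the opposite Chern number permits preparation in constant time~\cite{Barbarino}.

Several questions remain. What is the optimal prefactor, and how does it grow with $|\nu|$? Can interactions lower it? Does the same law hold for fractional Chern insulators, for which Lemmas 2 and 3 would need new proofs?

\section*{Methods}

\subsection*{Locality of the evolution}

We write $\|\cdot\|_q$ for Schatten norms. For an admissible drive with evolution operator $U$, the Lieb--Robinson bound~\cite{LR} reads
\[
\|[U^\dagger O_XU,O_Y]\|\le2\|O_X\|\|O_Y\||X|\,e^{2Jt-\mu\dist(X,Y)}
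\]
when $O_Y$ is even. Let $U'$ be the evolution after deleting any collection of terms with $\diam Z+\dist(Z,X)\ge d$. Duhamel's formula and Eq.~\eqref{eq:drive} give
\be
\|U^\dagger O_XU-U'^\dagger O_XU'\|\lesssim\|O_X\||X|^2e^{3Jt-\mu d/2}.\label{eq:LR}
\ee
In every use below, $d$ is a fixed fraction of $\ell$ and all prefactors are polynomial in $\ell$. The resulting errors are $o(1)$.

\subsection*{General properties of $\Omega$}

Here we prove Lemma 1. Each flow in Eq.~\eqref{eq:Omega} is implemented by a unitary on $ABC$ that is determined by $\rho_{ABC}$. Thus $\Omega$ depends only on $\rho_{ABC}$. Reduced density matrices of states of definite parity are even, factorize in product states, and transform covariantly under even unitaries on one party. This gives multiplicativity and invariance.

The Schmidt decomposition shows that $I_X=I_{X^c}$. Flows on disjoint regions commute, because each leaves the density matrix of the other unchanged~\cite{IMF}. If one party is absent, then $I_{AB}$ and $I_{BC}$ equal the flows of two distinct single parties $k$ and $l$:
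\be
\begin{array}{c|cccc}
\text{absent party}&A&B&C&D\\\hline
(k,l)&(B,D)&(A,C)&(D,B)&(C,A)
\end{array}\label{eq:table}
\ee
Hence $\Omega=1$.

For continuity, regard $\psi$ as a matrix $Y$ across the cut $X|X^c$, so that $I_X\psi=(YY^\dagger)^{is}Y$. This is the upper right block of $f(\hat Y)$, where
\[
\hat Y=\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix},\qquad f(y)=y|y|^{2is}.
\]
The Lipschitz constant of $f$ is $\sqrt{1+4s^2}$. Expanding in the eigenbases of $\hat Y$ and $\hat Y'$,
\begin{align*}
\|f(\hat Y)-f(\hat Y')\|_2^2&=\sum_{ij}|f(y_i)-f(y_j')|^2|\langle i|j'\rangle|^2\\
&\le(1+4s^2)\|\hat Y-\hat Y'\|_2^2 .
\end{align*}
(The same estimate is used in Ref.~\cite{DMR}.) Since $\|\hat Y-\hat Y'\|_2^2=2\|\psi-\psi'\|^2$, each flow has Lipschitz constant at most $\sqrt{26}$. Both vectors in Eq.~\eqref{eq:Omega} involve two flows, which gives Eq.~\eqref{eq:lip1}.

This argument applies to any purification. Taking the canonical ones and using the Powers--St{\o}rmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$~\cite{PS} gives Eq.~\eqref{eq:lip2}.

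\subsection*{$\Omega$ after a short evolution}

Here we prove Lemma 3. The idea is to move the four junctions into a second copy of the system by an on-site rotation, which does not change $\Omega$. Exchanges of copies also appear in Refs.~\cite{Sop1,Sop3}, and the logarithmic profile used below is familiar from Mermin--Wagner arguments~\cite{MS}.

Let $d(x)$ be the distance from $x$ to the nearest junction. Fix a large number $\Lambda$ and put $r=\ell/(5\Lambda)$. Delete all terms that have diameter above $r/8$ or are not contained in $[-3\ell,3\ell]^2$. By Eq.~\eqref{eq:LR}, this changes $\rho_Q$ by $o(1)$. The system is now finite, and we call its Hamiltonian $H_1$.

Let $H_2$, $H_3$ and $H_4$ consist of the terms of $H_1$ contained in
\[
\{r<d\le2\Lambda r\},\quad\{d>r\},\quad\{d\le2\Lambda r\},
\]
respectively. Let $\psi_j=U_j\psi_0$ be the corresponding evolutions of the initial product state $\psi_0$.

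\emph{Step 1: three reference states.} The states $\psi_2$ and $\psi_4$ factorize over the four junction neighborhoods and the remaining sites. Each factor involves at most three parties, so $\Omega(\psi_2)=\Omega(\psi_4)=1$.

For $\psi_3$, trim the six borders by removing the points with $d<7r/8$. The trimmed borders are at least $7r/8$ apart. Their $r/4$-neighborhoods $S_1,\dots,S_6$ are therefore disjoint, and each meets two parties. A term of $H_3$ that meets more than one party lies within $r/8$ of a trimmed border. Thus $H_3=H_{\rm p}+\sum_jW_j$, where $H_{\rm p}$ acts within single parties and $W_j$ belongs to border $j$.

In the interaction picture, $U_{\rm p}^\dagger U_3$ is generated by $\sum_jU_{\rm p}^\dagger W_jU_{\rm p}$. By Eq.~\eqref{eq:LR}, we can replace the $j$th summand by an even operator on $S_j$ and change the evolution by $o(1)$. Up to this error, $U_{\rm p}^\dagger\psi_3$ is a product of states on at most two parties each. Since $U_{\rm p}$ does not affect $\Omega$, we obtain $\Omega(\psi_3)=1+o(1)$.

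\emph{Step 2: a rotation of two copies.} Let
\[
g=\exp\sum_x\theta_x\big(c_{x,2}^\dagger c^{}_{x,1}-c_{x,1}^\dagger c^{}_{x,2}\big),
\]
where $1,2$ label the copies and orbitals are summed. We take $\theta=\pi/2$ for $d\le3r$ and $\theta=0$ for $d\ge\Lambda r$. On the rings in between,
\[
\theta_x=\frac\pi2\,\frac{\log[\Lambda r/d(x)]}{\log(\Lambda/3)} .
\]
The sum of $|\theta_x-\theta_y|^2$ over nearest neighbors is $\lesssim1/\log\Lambda$. By Cauchy--Schwarz, $\sum_x|\theta_{x+z}-\theta_x|^2\lesssim|z|^2/\log\Lambda$ for every displacement $z$.

In the eigenbasis of the rotation, $g$ acts on single particles as $e^{i\theta}\oplus e^{-i\theta}$. Its expectation in two copies of a band insulator is therefore
\begin{align*}
\big|\det\nolimits_{\operatorname{Ran}P}(Pe^{i\theta}P)\big|^2
&\ge1-\|(1-P)e^{i\theta}P\|_2^2\\
&\ge1-\sum_{x,y}\|P_{xy}\|_2^2|\theta_x-\theta_y|^2 .
\end{align*}
By Eq.~\eqref{eq:decay}, this is at least $1-c/\log\Lambda$. Since $g$ is supported in $Q$,
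\be
\operatorname{Re}\langle\psi_1\psi_1|g|\psi_1\psi_1\rangle\ge1-2\varepsilon-\frac c{\log\Lambda}-o(1).\label{eq:g}
\ee

\emph{Step 3: moving the junctions.} Write $H_{jk}=H_j\otimes1+1\otimes H_k$, with evolution $U_{jk}$. We claim that
\be
H_{34}-gH_{12}g^\dagger=H_{11}-gH_{11}g^\dagger\equiv W,
\ee
and that only terms meeting the rings contribute to $W$. Such terms belong to all four $H_j$, so they contribute equally to both sides. In $\{d\le3r\}$, $g$ exchanges the even operators of the two copies, while $H_1=H_4$ and $H_2=H_3$. In $\{d\ge\Lambda r\}$, $g$ acts trivially, while $H_1=H_3$ and $H_2=H_4$. This proves the claim.

The unitaries $U_{34}^\dagger gU_{12}$ and $U_{11}^\dagger gU_{11}$ both equal $g$ at $t=0$. They solve $\partial_tT=i\widetilde WT$ with $\widetilde W=U_{34}^\dagger WU_{34}$ and $\widetilde W=U_{11}^\dagger WU_{11}$, respectively. The terms by which $H_{34}$ and $H_{11}$ differ are at distance at least $r$ from the support of $W$. By Eq.~\eqref{eq:LR}, the two unitaries differ by $o(1)$ in norm. Taking expectations in $\psi_0\otimes\psi_0$ and using Eq.~\eqref{eq:g},
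\[
\|g(\psi_1\otimes\psi_2)-\psi_3\otimes\psi_4\|^2\le4\varepsilon+\frac{2c}{\log\Lambda}+o(1).
\]
The unitary $g$ is a product of even on-site unitaries. Lemma 1 and Step 1 then give
\[
|\Omega(\psi_1)-1|\le104\sqrt\varepsilon+52\sqrt{2c/\log\Lambda}+o(1).
\]
As $\Lambda$ is arbitrary, Eq.~\eqref{eq:trivial} follows.

\subsection*{$\Omega$ for a band insulator}

Here we prove Lemma 2. We write $\Omega$ as a determinant, regularize it uniformly in $\ell$, and evaluate it one junction at a time.

\emph{Step 1: a determinant.} An isometry $V$ with finitely many columns defines a Slater determinant $|V\rangle$, and $\langle V|V'\rangle=\det V^\dagger V'$. In a basis that diagonalizes $p_X=V^\dagger\chi_XV$, the state is a product of orbitals $\sqrt\lambda\,u+\sqrt{1-\lambda}\,v$, with orthonormal $u$'s in $X$ and orthonormal $v$'s in $X^c$. The flow $I_X$ multiplies the two amplitudes by $\lambda^{is}$ and $(1-\lambda)^{is}$. Including the overall phase, it is the case $\eta=0$ of the map
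\be
I_X^\eta V=\chi_XVF(p_X)+\chi_{X^c}VF(1-p_X),\label{eq:frame}
\ee
where $F(\lambda)=(\lambda+\eta)^{is}$. This map preserves isometries for all $\eta\in[0,1]$.

Let $V$ now be the inclusion of $\operatorname{Ran}P$, let $p_i=P\chi_iP$ for each party $i$, and define on $\operatorname{Ran}P$
\[
M_\eta=(I^\eta_{AB}I^\eta_{BC}V)^\dagger\,I^\eta_{BC}I^\eta_{AB}V .
\]
The $p_i$ preserve the finite-dimensional space $\operatorname{Ran}(P\chi_{ABC})$, and $M_\eta=1$ on its complement. Filling that space purifies $\sigma_{ABC}$, so $\Omega=\det M_0$.

Let $\alpha_i$ be whichever of $p_A+p_B$ and $p_C+p_D$ contains $p_i$. Define $\beta_i$ in the same way from $p_B+p_C$ and $p_A+p_D$. Then
\be
M_\eta=\sum_iF(\alpha_i')^\dagger F(\beta_i)^\dagger\,p_i\,F(\alpha_i)F(\beta_i').\label{eq:M}
\ee
Here $\beta_i'$ is $\beta_i$ with each $p_j$ replaced by $F(\alpha_j)^\dagger p_jF(\alpha_j)$, and $\alpha_i'$ is defined with $\alpha$ and $\beta$ exchanged. If the $p_i$ commute, then $M_\eta=1$.

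\emph{Step 2: localization.} Call an operator \emph{local} if it obeys a bound of the form~\eqref{eq:decay}. Call it \emph{concentrated on $S$} if the bound has an additional factor decaying exponentially in $\dist(x,S)$. Local operators form an algebra, in which those concentrated on $S$ form an ideal.

For $\eta>0$, $F$ is analytic near $[0,1]$. Let $T,T'$ be local with $0\le T,T'\le1$. Their resolvents are local away from $[0,1]$ by the Combes--Thomas estimate~\cite{CT}. Cauchy's formula then shows that $F(T)$ is local. The resolvent identity shows that $F(T)-F(T')$ is concentrated on $S$ whenever $T-T'$ is. Consequently, a change of the partition changes $M_\eta$, or any polynomial in the $p_i$, by an operator concentrated where the two partitions differ. The constants do not depend on the partitions.

If only two parties are nonempty, the operators
\be
[p_i,p_j],\quad p_ip_jp_k\ \ (i,j,k\text{ distinct}),\quad M_\eta-1\label{eq:small}
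\ee
all vanish. In our geometry, a square that contains no junction meets at most two parties. We can thus compare row $x$ with that of a two-party partition agreeing with ours at distances below $d(x)$ from $x$. It follows that the operators~\eqref{eq:small} are concentrated on the junctions.

For $0<q\le1$, $\|\cdot\|_q^q$ is subadditive. Summing over matrix elements gives, uniformly in $\ell$,
\be
\|[p_i,p_j]\|_q\lesssim1.\label{eq:Sq}
\ee
We fix $q=1/25$.

\emph{Step 3: removing the regularization.} We need an estimate of the type studied in Ref.~\cite{Sobolev}. For $0\le T,T'\le1$ and bounded $O$,
\be
\|F(T)O-OF(T')\|_q\lesssim\eta^{-1}\|TO-OT'\|_q.\label{eq:comm}
\ee
To prove it, use a dyadic partition of unity to write $y^{is}=\sum_k2^{-iks}\phi(2^ky)$ on $[\eta,2]$. Here $\phi$ is one smooth function supported in $[1/2,2]$, and $1/4\le2^k\le2/\eta$. Expand $\phi=\sum_{n\in\mathbb Z}\phi_n\kappa^n$ in the Cayley transform $\kappa(y)=(y-i)/(y+i)$. The coefficients decay faster than any power. For self-adjoint $Y,Y'$,
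\begin{multline*}
\kappa(Y)O-O\kappa(Y')\\=2i(Y+i)^{-1}(YO-OY')(Y'+i)^{-1}.
\end{multline*}
Telescoping the powers of the unitaries $\kappa$, we find
\[
\|\phi(Y)O-O\phi(Y')\|_q^q\le2^q\sum_n|n||\phi_n|^q\,\|YO-OY'\|_q^q .
\]
Setting $Y=2^k(T+\eta)$ and $Y'=2^k(T'+\eta)$ and summing over $k$ proves Eq.~\eqref{eq:comm}.

By Eqs.~\eqref{eq:Sq} and \eqref{eq:comm}, $\alpha_i'-\alpha_i$ and $\beta_i'-\beta_i$ have $q$-norm $\lesssim\eta^{-1}$. A second use of Eq.~\eqref{eq:comm} lets us drop the primes in Eq.~\eqref{eq:M} and reorder the factors, so
\be
\|M_\eta-1\|_q\lesssim\eta^{-2}.\label{eq:Mq}
\ee

We also need a bound in operator norm. Since $\sqrt\lambda\,|F(\lambda)-\lambda^{is}|\le\sqrt{2|s|\eta}$, we have $\|I_X^\eta V-I_X^0V\|\lesssim\eta^{1/2}$ for every isometry. The resolvent representation of the logarithm shows that $I_X^\eta$ has Lipschitz constant $\lesssim1/\eta$. After the first flow, the error is $\lesssim\eta^{1/2}$. For the second flow, we compare both $I^\eta$ and $I^0$ with $I^{\eta'}$ at $\eta'=\eta^{1/3}$. This gives
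\[
\|M_\eta-M_0\|\lesssim\eta'^{1/2}+\eta^{1/2}/\eta'\lesssim\eta^{1/6}.
\]

The inequality $\|T\|_1\le\|T\|^{1-q}\|T\|_q^q$ now yields $\|M_\eta-M_{\eta/2}\|_1\lesssim\eta^{2/25}$. Summing over dyadic values of $\eta$,
\be
\|M_\eta-M_0\|_1\lesssim\eta^{2/25}\label{eq:cutoff}
\ee
uniformly in $\ell$. Together with Eq.~\eqref{eq:Mq} at $\eta=1$, this also bounds $\|M_\eta-1\|_1$ uniformly. The Fredholm determinant is Lipschitz on trace-norm bounded sets~\cite{Simon}. We may therefore take $\ell\to\infty$ first and $\eta\to0$ afterwards.

\emph{Step 4: a single junction.} Fix $\eta>0$. Extend the three borders at junction $j$ to infinite rays, and let $M^{(j)}$ be the operator~\eqref{eq:M} for the resulting three-party partition. By Step 2, the rows of $M_\eta$ and $M^{(j)}$ within $\ell/4$ of that junction agree up to errors exponentially small in $\ell$. Also, $M_\eta-1$ and $M^{(j)}-1$ decay exponentially away from their junctions. Hence $\|M_\eta-\prod_jM^{(j)}\|_1\to0$ as $\ell\to\infty$.

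At one junction, the two flows are those of the single parties $k,l$ in Eq.~\eqref{eq:table}. Put $E_k=F(1-p_k)$. Equation~\eqref{eq:frame} becomes $I_k^\eta V=L_kVE_k$. Here $L_k$ is the unitary on party $k$ obtained by applying the function $F(\lambda)/F(1-\lambda)$ to $\chi_kP\chi_k$. This flow leaves $\chi_lP\chi_l$ unchanged and replaces $p_l$ by $E_k^\dagger p_lE_k$. Therefore
\[
I_l^\eta I_k^\eta V=L_lL_kVE_lE_k,\qquad M^{(j)}=E_l^\dagger E_k^\dagger E_lE_k .
\]
The Pincus--Helton--Howe formula states that $\det(e^Se^Te^{-S}e^{-T})=e^{\Tr[S,T]}$ for bounded $S,T$ with trace-class commutator~\cite{HH}. Expanding $\log(1+\eta-p)$ in powers of $p$, we obtain
\be
\det M^{(j)}=\exp\Big[s^2\sum_{m,n\ge1}\frac{\tau_{m,n}}{mn(1+\eta)^{m+n}}\Big],\label{eq:detj}
\ee
where $\tau_{m,n}=\Tr[p_k^m,p_l^n]$.

\emph{Step 5: the traces.} These traces are known~\cite{HH,FZG}, but a short derivation is available. We use that $\Tr[S,T]=0$ whenever $ST$ and $TS$ are both trace class~\cite{Simon}. In particular, the $p$'s may be reordered within either argument of the commutator. The identity $[S^m,T]=\sum_{j=0}^{m-1}[S,S^jTS^{m-1-j}]$ then gives
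\[
\Tr[p_k^m,p_kp_l^n]=\tfrac m{m+1}\,\tau_{m+1,n}.
\]
Let $p_o=1-p_k-p_l$ belong to the third party. Products containing all three $p$'s are trace class by Step 2, so $\Tr[p_k^m,p_l^np_o]=\Tr[p_k^mp_o,p_l^n]=0$. These equations read
\begin{align*}
\tau_{m,n}&=\tau_{m,n+1}+\tfrac m{m+1}\tau_{m+1,n},\\
\tau_{m,n}&=\tau_{m+1,n}+\tfrac n{n+1}\tau_{m,n+1}.
\end{align*}
Their unique solution is $\tau_{m,n}=2\tau_{1,1}\,m!\,n!/(m+n)!$.

To find $\tau_{1,1}$, let $\pi_1,\dots,\pi_4$ be the operators $P\chi P$ of the four quadrants at the junction, in counterclockwise order. Products for opposite quadrants are trace class, and $\sum_j\pi_j=1$. Hence $\Tr[\pi_j,\pi_{j+2}]=0$, and $\Tr[\pi_j,\pi_{j+1}]$ is independent of $j$. By Eq.~\eqref{eq:chern}, it equals $\Ch(P)/(4\pi i)$. In all four cases of Eq.~\eqref{eq:table}, party $l$ follows party $k$ counterclockwise around the junction. Thus $\tau_{1,1}=\Ch(P)/(4\pi i)$ at every junction.

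Finally, by the Dirichlet integral,
\begin{multline*}
\sum_{m,n\ge1}\frac{(m-1)!(n-1)!}{(m+n)!}\\
=\int_0^1\!\frac{du}{1-u}\int_0^{1-u}\!\frac{dv}{1-v}=\frac{\pi^2}6 .
\end{multline*}
As $\eta\to0$, each determinant~\eqref{eq:detj} tends to $e^{-i\pi s^2\Ch(P)/12}$. The product of the four is Eq.~\eqref{eq:value}.

\subsection*{Completion of the no-go theorem}

\emph{General initial state.} Start with one full and one empty layer. Evolve for a time $\pi/2$ with the single-particle Hamiltonian $(1-P_0)\otimes\sigma^y$, where $\sigma^y$ acts on the layer index. The resulting projector is $P_0\oplus(1-P_0)$ (compare Ref.~\cite{Barbarino}). After rescaling, this is an admissible drive of duration $\lesssim1/J$.

Now apply $H(t)$ to the first layer, and compare with the target $P\oplus(1-P_0)$, whose Chern number is $\nu$. The second layer is the same in both states and does not affect the trace distance. Thus Eq.~\eqref{eq:weak} holds for general $P_0$.

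\emph{Almost perfect distinguishability.} Take $m$ squares of side $4\ell$, separated by at least $4\ell$. On square $j$, let $T_j$ be the even projector onto the positive part of $\rho-\sigma$. By Eq.~\eqref{eq:weak}, its expectation in the evolved state exceeds that in the target by at least $\gamma=5\times10^{-5}$.

With an auxiliary layer, both states arise from product states under admissible drives. Equation~\eqref{eq:LR} therefore shows that distinct $T_j$ have covariance $o(1)$ in both. The average of the $T_j$ has variance at most $1/(4m)+o(1)$. By Chebyshev's inequality, measuring it identifies the state with error probability at most $1/(m\gamma^2)+o(1)$. For a sufficiently large fixed $m$, the trace distance is at least $2-\delta$ on any square containing the $m$ small ones.

\emph{Excitations.} Let $Q$ be a square on which the trace distance is at least $3/2$, and let $Z$ be concentric with twice the side. Let $\mathcal E$ and $\mathcal F$ be the spectral subspaces of $(1-P)\chi_Z(1-P)$ and $P\chi_ZP$ for eigenvalues at least $1/2$. In the target, $\mathcal E$ is empty and $\mathcal F$ is full. In the evolved state, this fails with probability at most $2\mathcal N$, where $\mathcal N=\sum_{x\in Z}n_x$. On the modes $\mathcal E\oplus\mathcal F$, the two states are therefore within trace distance $2\sqrt{2\mathcal N}$.

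On the complement of $\mathcal F$ in $\operatorname{Ran}P$ we have $P\chi_{Z^c}P\ge1/2$, and likewise for $\mathcal E$. A unit vector $v$ supported in $Q$ thus obeys
\[
\dist(v,\mathcal E\oplus\mathcal F)^2\le4\|\chi_{Z^c}Pv\|^2,
\]
which is exponentially small in the side of $Q$. The direct rotation of the modes of $Q$ onto their projection in $\mathcal E\oplus\mathcal F$ is then a unitary $u$ with $\|u-1\|$ exponentially small and $\operatorname{rank}(u-1)\le2N|Q|$. Its second quantization differs from the identity by at most $\|u-1\|_1=o(1)$. Hence
\[
\tfrac32\le\|\rho_Q(t)-\sigma_Q\|_1\le2\sqrt{2\mathcal N}+o(1),
\]
and $\mathcal N\ge1/4$ for large $K$. Four disjoint squares $Z$ contain at least one excitation on average. Tiling the plane gives the bound on $n(t)$ and completes the proof of Theorem 1.

\emph{Finite samples.} Let $Q$ be the central square of side $R$ in $Q'$. By Eq.~\eqref{eq:LR}, $\rho_Q(t)$ is determined up to $o(1)$ by the initial state on $Q'$ and the terms contained in $Q'$. These terms define an admissible drive on the plane. Theorem 1, applied with $\delta/2$, shows that the sample has trace distance at least $2-\delta-2\varepsilon'$ from its target. For pure states, this implies Eq.~\eqref{eq:finite}.

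On a torus, the correlation matrices $G,G'$ of the finite and infinite systems on $Q'$ are exponentially close. Purify the two reduced states by the Slater determinants of the isometries $(\sqrt G,\sqrt{1-G})$ and $(\sqrt{G'},\sqrt{1-G'})$. The Powers--St{\o}rmer inequality then gives $\varepsilon'^2\le8\|G-G'\|_1$.

\subsection*{Pulse sequence}

Here we prove Theorem 2. We use the following form of quantum singular value transformation~\cite{GSLW}. Let $f$ be a real odd polynomial of degree $2m+1$, with $|f|\le1$ on $[-1,1]$ and $|f|\ge1$ on the rest of the real line. Then there are phases $\varphi_j$ such that, for any two projectors $\Pi,\Pi'$, the alternating product
\[
\mathcal U=e^{i\varphi_1(2\Pi'-1)}e^{i\varphi_2(2\Pi-1)}\cdots e^{i\varphi_{2m+1}(2\Pi'-1)}
\]
has this property: $\Pi'\mathcal U\Pi$ is obtained from $\Pi'\Pi$ by applying $f$ to its singular values.

We take $\Pi=wP_0(\mathbf k)w^\dagger$, $\Pi'=1-P(\mathbf k)$, and
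\[
f(\cos\vartheta)=\cos\vartheta\left[\frac{\sin(m+1)\vartheta}{(m+1)\sin\vartheta}\right]^2 .
\]
The bracket is a Chebyshev polynomial of the second kind, normalized to one at $\cos\vartheta=1$, so $f$ meets the conditions. The phases do not depend on $\mathbf k$. Because $\mu<1/\xi$, each factor of $\mathcal U$, and also $w$, is generated by an admissible quadratic Hamiltonian in a time $\lesssim1/J$.

Let $\lambda_1,\dots,\lambda_b$ be the squared singular values of the $b\times b$ overlap matrix $Y$ between $\operatorname{Ran}\Pi$ and $\operatorname{Ran}P(\mathbf k)$. Particles and holes are equally numerous, so the number of excitations at $\mathbf k$ is
\be
2\sum_jf\big(\sqrt{1-\lambda_j}\big)^2\le2b\min\Big\{1,\frac1{(m+1)^4\lambda_{\min}^2}\Big\}.\label{eq:nk}
\ee

Now choose $w$ from the Haar measure. At every $\mathbf k$, $Y$ is then distributed as a $b\times b$ corner of a Haar unitary. Let $\delta_j$ be the distance of its $j$th column from the span of the others. Since $\|Y^{-1}\|_2^2=\sum_j\delta_j^{-2}$, we have $\lambda_{\min}\ge\min_j\delta_j^2/b$. Conditioned on the other $b-1$ columns of the unitary, $\delta_j$ is the modulus of one coordinate of a uniform unit vector in $\mathbb C^{N-b+1}$. Thus $\Pr(\delta_j^2\le y)\le(N-b)y$, and
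\[
\Pr(\lambda_{\min}\le y)\le b^2(N-b)\,y .
\]
The right side of Eq.~\eqref{eq:nk} is nonincreasing in $\lambda_{\min}$, so its mean is at most
\[
2b^3(N-b)\!\int_0^\infty\!\!\min\Big\{1,\frac{y^{-2}}{(m+1)^4}\Big\}dy=\frac{4b^3(N-b)}{(m+1)^2}.
\]
The same bound holds after averaging over the Brillouin zone, or over the momenta of a torus. At least one $w$ does as well as the mean, which proves Theorem 2.

\end{document}
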